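\documentclass[11pt,leqno,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\operatorname*{osc}}

\begin{document}
\title{Solvability of the heat equation with an oscillating source term:\\ the primitive determines the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $\partial_tu=\Delta u+f(u)$ with unbounded nonnegative initial data, for a locally Lipschitz source $f$ which need not be positive or monotone. We show that solvability is governed by the primitive $G$ of $f$, and not by the size of $f$. For $q>1$ and $f(0)=0$, the equations with sources $f$ and $-f$ are both locally solvable for all nonnegative data in $L^q(\R^N)$ if and only if $G(s)=O(s^{2+2q/N})$ as $s\to\infty$. We prove the corresponding criterion in Orlicz classes of polynomial, exponential and faster growth, and also for a single source whose primitive is not too negative. If the criterion fails, some datum blows up instantaneously and completely. The main tool is a comparison principle with the linear heat equation which depends on $f$ only through the oscillation of $G$.
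\end{abstract}

\section{Introduction}

This paper is concerned with the local in time solvability of
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\partial_tu=\Delta u+f(u) & \text{in }\R^N\times(0,T),\\[3pt]
u(x,0)=u_0(x)\ge0 & \text{in }\R^N,
\end{array}\right.
\end{equation}
where $N\ge1$, $u_0$ is measurable and possibly unbounded, and
\begin{equation}\label{f}
f\text{ is locally Lipschitz in }[0,\infty),\qquad f(0)\ge0.
\end{equation}
A \emph{classical solution} is a nonnegative function $u\in C^{2,1}(\R^N\times(0,T))\cap L^\infty_{loc}((0,T);L^\infty(\R^N))$ which satisfies the equation and tends to $u_0$ in $L^1_{loc}(\R^N)$ as $t\to0$. Our nonexistence results concern a much wider class. Let $B$ be a ball. A function $u\ge0$ is a \emph{weak supersolution} in $B\times(0,T)$ if $u$ and $f(u)$ are locally integrable there, $\partial_tu\ge\Delta u+f(u)$ in the sense of distributions, and $(u_0-u(t))_+\to0$ in $L^1_{loc}(B)$ as $t\to0$ outside a null set of times.

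For monotone sources the problem has a long history; see \cite{BP,BC,QS}. We recall three results.
\begin{itemize}
\item Weissler \cite{W} proved that, for $f(u)=u^p$ and $q>1$, all nonnegative data in $L^q$ have a nonnegative solution if and only if $q\ge N(p-1)/2$.
\item Laister, Robinson, Sier\.z\k{e}ga and Vidal-L\'opez \cite{LRSV} treated all nonnegative, continuous, nondecreasing $f$. In a bounded domain and for $q>1$, all nonnegative data in $L^q$ have a solution bounded in $L^q$ if and only if $f(s)=O(s^{1+2q/N})$.
\item Fujishima and Ioku \cite{FI} considered positive increasing $f$ for which $f'(s)F(s)$ converges as $s\to\infty$, where $F(s)=\int_s^\infty d\sigma/f(\sigma)$ is the life span for the equation $y'=f(y)$. Under one-sided conditions on this convergence, they showed that the threshold is the local integrability of $F(u_0)^{-N/2}$.
\end{itemize}
The last result has been refined in \cite{FHIL,FHL,MS}. In particular, the optimal singularity $F(u_0(x))\sim c|x|^2$ was found in \cite{FHIL} for a large class of convex sources.

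These methods reach a nonmonotone source only by comparing it pointwise with a monotone one, and such a comparison ignores cancellation. Consider $f(u)=u^p\sin u$. The bound $f\le u^p$ gives existence in $L^q$ for $q\ge N(p-1)/2$, $q>1$. On the other hand, $f$ has arbitrarily large zeros, so no solution with bounded data blows up and the function $F$ gives no information. We shall see that the critical exponent is $N(p-2)/2$.

The purpose of this paper is to find the threshold without any sign or monotonicity assumption. It is expressed by the primitive of $f$ and by the \emph{rise} of $f$ on an interval $J$:
\[
G(s):=\int_0^sf(\sigma)\,d\sigma,\qquad
\omega(f;J):=\sup\Big\{\int_a^bf(\sigma)\,d\sigma:\ a,b\in J,\ a\le b\Big\}\le\osc_JG .
\]
The size of the data is measured by a \emph{gauge}. By this we mean a function $\Phi\in C^2([0,\infty))$ with $\Phi>0$ and $\Phi'>0$ such that $m:=\Phi/\Phi'$ satisfies
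\begin{equation}\label{gauge}
-\beta\le m'\le\mu\quad\text{in }[0,\infty),\qquad\text{where }0<\beta<\frac1N,\quad\mu\ge0.
\end{equation}
The critical growth associated with $\Phi$ is
\begin{equation}\label{g}
g(s):=\Phi(s)^{2/N}m(s)^2 .
\end{equation}
For $\Phi=(1+s)^q$ we have $m'=1/q$ and $g=q^{-2}(1+s)^{2+2q/N}$. For $\Phi=e^{rs}$ we have $m'=0$ and $g=r^{-2}e^{2rs/N}$. A function which has the above properties only for large $s$ can be changed on a bounded interval into a gauge with the same $\beta$ and $\mu$: let $m'$ pass linearly to $0$ on a short interval, and put $m'=0$ to the left of it.

We write $B_\rho(y)$ for open balls, $B_\rho=B_\rho(0)$, and $e^{t\Delta}$ for the heat semigroup. The space $L^1_{ul}$ consists of the functions $\phi$ with $\sup_y\int_{B_1(y)}|\phi|\,dx<\infty$. Put
\[
X_\Phi:=\Big\{u_0\ge0:\ \lim_{\rho\to0}\,\sup_{y\in\R^N}\int_{B_\rho(y)}\Phi(u_0)\,dx=0\Big\}.
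\]
This class contains every $u_0\ge 0$ for which $\Phi(u_0)$ lies in the closure in $L^1_{ul}$ of the bounded uniformly continuous functions, which is the critical class of \cite{FI}. For $\Phi=(1+s)^q$ it contains all nonnegative functions in $L^q(\R^N)$.

Our first theorem gives existence.

\begin{Theorem}[Existence]\label{T1}
Let $\Phi$ be a gauge, and let $f$ satisfy \eqref{f} and
\begin{equation}\label{rise}
\omega(f;[0,s])\le Kg(s)\quad\text{for all }s\ge0 .
\end{equation}
Let $\alpha$ satisfy one of the following conditions.
\begin{itemize}
\item[\rm(i)] {\rm(Subcritical case)} $\alpha>1$ and $\alpha\ge\mu$.
\item[\rm(ii)] {\rm(Critical case)} $\mu<\alpha\le1$.
\end{itemize}
Then there is $\epsilon=\epsilon(N,\beta,\mu,K,\alpha)>0$ with the following property. If $0<T<\infty$ and
\begin{equation}\label{small}
\sup_{y\in\R^N}\int_{B_\rho(y)}\Phi(u_0)^\alpha\,dx\le\epsilon\rho^{N(1-\alpha)}\quad\text{for all }0<\rho\le\sqrt T,
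\end{equation}
then problem \eqref{P} has a classical solution in $\R^N\times(0,T)$, and
\begin{equation}\label{bound}
\Phi(u(t))^\alpha\le4\,e^{t\Delta}\big[\Phi(u_0)^\alpha\big].
\end{equation}
\end{Theorem}

\begin{Remark}\label{R1}\rm
In case (i), condition \eqref{small} holds for some $T$ whenever $\Phi(u_0)^\alpha\in L^1_{ul}$. If $\mu<1$, it holds with $\alpha=1$ and some $T$ for every $u_0\in X_\Phi$. With $\mu<\alpha<1$, it holds for some $T$ if $\Phi(u_0)\le\lambda|x|^{-N}+C$ and $\lambda$ is small. No bound on $f$ itself is required.
\end{Remark}

For nonexistence we assume that the wells of $G$ are not much deeper than its peaks, up to the critical growth:
\begin{equation}\label{wells}
-G(s)\le K_0\Big(g(s)+\max_{[0,s]}G\Big)\quad\text{for all }s\ge0\text{ and some }K_0>0.
\end{equation}
This holds, for example, if $G$ is bounded from below.

\begin{Theorem}[Nonexistence]\label{T2}
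Let $\Phi$ be a gauge, let $f$ satisfy \eqref{f} and \eqref{wells}, and put $L:=\limsup_{s\to\infty}G(s)/g(s)$. In each of the following cases there is no weak supersolution in $B_\rho\times(0,T)$, for any $\rho>0$ and $T>0$.
\begin{itemize}
\item[\rm(i)] $L>0$, and $\Phi(u_0(x))\ge\lambda|x|^{-N}$ near the origin, where $\lambda=\lambda(N,\Phi,f)$ is sufficiently large.
\item[\rm(ii)] $L=\infty$, and $u_0$ is a suitable radially nonincreasing, compactly supported function with $\Phi(u_0)\in L^1_{loc}(\R^N)$.
\end{itemize}
\end{Theorem}

Together these theorems lead to our main result. We say that $f$ is \emph{$\Phi$-admissible} if problem \eqref{P} has a local in time classical solution for every $u_0\in X_\Phi$.

\begin{Theorem}[Classification]\label{T3}
Let $\Phi$ be a gauge with $\mu<1$, and let $f$ satisfy \eqref{f}.
\begin{itemize}
\item[\rm(i)] If \eqref{wells} holds, then $f$ is $\Phi$-admissible if and only if $\displaystyle\limsup_{s\to\infty}G(s)/g(s)<\infty$.
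\item[\rm(ii)] If $f(0)=0$, then $f$ and $-f$ are both $\Phi$-admissible if and only if $\displaystyle\limsup_{s\to\infty}|G(s)|/g(s)<\infty$.
\end{itemize}
For $q>1$, both assertions remain true with $X_\Phi$ replaced by $\{u_0\in L^q(\R^N):u_0\ge0\}$ and $g(s)$ replaced by $(1+s)^{2+2q/N}$.
\end{Theorem}

\begin{Remark}\label{R2}\rm
By \eqref{g} we have $\Phi(s)^{-1/N}=N^{-1}\int_s^\infty g^{-1/2}\,d\sigma$. Hence, if $G^*(s):=\max_{[0,s]}|G|$ is comparable to $g$ for large $s$, the critical quantity is
\[
\int\Big(\int_{u_0(x)}^\infty\frac{d\sigma}{\sqrt{G^*(\sigma)}}\Big)^{-N}dx .
\]
Thus the Keller--Osserman length takes the place of $F^{1/2}$. The two are comparable for the sources of \cite{FI}, but not in general, even if $f>0$. For $f(u)=1+u^p\sin^2u$ with $p>2$, the function $F(s)$ is comparable to $s^{1-p/2}$, which would suggest the exponent $N(p-2)/4$. The true critical exponent is $N(p-1)/2$.
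\end{Remark}

\begin{Remark}\label{R3}\rm
Theorem \ref{T2} is local, so it applies to every domain and boundary condition. For $f$ nonnegative and nondecreasing we have $G(2s)\ge sf(s)$. Assertion (ii) therefore gives, for locally Lipschitz $f$, the strong form of blow-up asked about in \cite[Section 3]{LRSV}.
\end{Remark}

\begin{Remark}\label{R4}\rm
Three questions are not settled here. We give no necessary and sufficient condition for a single source which violates \eqref{wells}; Remark \ref{R5} shows that Theorem \ref{T3}~(i) is false without \eqref{wells}. We do not decide the borderline case $\mu=\alpha=1$, which includes critical growth in $L^1$. We do not discuss uniqueness.
\end{Remark}

The reason for these results is that the heat flow is stable under perturbations of the \emph{potential} which are small only in the uniform norm. In its simplest form this reads as follows. We do not claim that the exponent is optimal.

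\begin{Theorem}\label{T4}
Let $f$ be Lipschitz on a compact interval $J$ of length $M>0$, and let $G$ be a primitive of $f$. Let $u$ solve $\partial_tu=\Delta u+f(u)$ in $\R^N\times(0,T)$ with initial data $u_0$, and assume that $u$ takes values in $J$. Then
\[
\|u(t)-e^{t\Delta}u_0\|_{L^\infty(\R^N)}\le C(N)\,M\Big(\frac{t}{M^2}\,\osc_JG\Big)^{1/32},\qquad0<t<T.
\]
\end{Theorem}

We illustrate the main results by one example. Others are given in Section \ref{S5}.

\begin{Theorem}\label{T5}
Let $f(u)=u^p\sin(u^k)$ with $p,k\ge1$, and put $q_c:=N(p-k-1)/2$.
\begin{itemize}
\item[\rm(i)] If $q>1$ and $q\ge q_c$, every nonnegative $u_0\in L^q(\R^N)$ has a local in time classical solution.
\item[\rm(ii)] If $1\le q<q_c$, some nonnegative $u_0\in L^q(\R^N)$ has no weak supersolution near the origin.
\item[\rm(iii)] If $q_c>1$ and $u_0=\lambda|x|^{-2/(p-k-1)}$, there is a local in time classical solution for small $\lambda>0$, and there is no weak supersolution near the origin for large $\lambda$.
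\end{itemize}
\end{Theorem}

Let us outline the proofs. Since $f$ may be arbitrarily large, the Duhamel term cannot be estimated. We use instead that $|\nabla u|^2+2G(u)$ is constant for one-dimensional steady states, so that a source with small primitive hardly changes a slope which is not small. To compare $u$ with a supersolution $V$ of the linear heat equation, we double the variables and build this first integral into the penalization. The term $f(u)$ then cancels exactly. At small slopes this corrector does not exist, and we use an energy estimate. The result is Proposition \ref{touch}, which reduces existence to the construction of linear supersolutions with a small margin. For nonexistence we choose levels $s_k\to\infty$ at which $G$ sets a record, and show that the set $\{u\ge s_k\}$ invades a fixed ball in a time which tends to zero.

Several ingredients have predecessors. The first integral underlies the gradient bounds of Modica \cite{M} and of Friedman and McLeod \cite{FM}. The closest earlier work on oscillating potentials is that of Jerrard \cite{J} and of Cesaroni, Dirr and Novaga \cite{CDN}, who study singular limits for periodic nonlinearities. The doubling of variables with a quartic penalization comes from the theory of viscosity solutions and of mean curvature flow \cite{BG,CIL}. Our linear supersolutions are adapted from \cite{FI,HI,RS}, and expanding radial fronts go back to \cite{AW}.

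Section \ref{S2} contains the preliminary lemmas and the comparison principle. Theorems \ref{T1} and \ref{T4} are proved in Section \ref{S3}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S4}. Section \ref{S5} is devoted to applications, including Theorem \ref{T5}.

\section{Preliminaries}\label{S2}

We write $a\asymp b$ if $a/b$ is bounded from above and below by positive constants, and we put $\kappa:=1/N-\beta>0$. We begin with elementary properties of gauges.

\begin{Lemma}\label{Lgauge}
Let $\Phi$ be a gauge. Then $\Phi(s)\to\infty$ as $s\to\infty$, and the following hold.
\begin{itemize}
\item[\rm(i)] $m\Phi^\beta$ and $g\Phi^{-2\kappa}$ are nondecreasing, and $m\Phi^{-\mu}$ is nonincreasing.
\item[\rm(ii)] $\Phi^\nu$ is convex if $\nu>0$ and $\nu\ge\mu$.
\item[\rm(iii)] $\Phi(s-m(s)y)\le(1+\beta y)^{-1/\beta}\Phi(s)$ for $0\le y\le s/m(s)$.
\item[\rm(iv)] $(s+m(s))/\sqrt{g(s)}\to0$ as $s\to\infty$.
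\end{itemize}
\end{Lemma}

\noindent{\bf Proof.}
We have $(\log\Phi)'=1/m\ge1/(m(0)+\mu s)$, so $\Phi\to\infty$. Assertions (i) and (ii) follow from
\[
\big(\log(m\Phi^\nu)\big)'=\frac{m'+\nu}{m},\qquad g\Phi^{-2\kappa}=(m\Phi^\beta)^2,\qquad(\Phi^\nu)''=\frac{\nu(\nu-m')}{m^2}\Phi^\nu .
\]
Since $m(s-m(s)y)\le m(s)(1+\beta y)$, integration of $(\log\Phi)'=1/m$ gives (iii). Finally, (i) yields $s=\int_0^sm\Phi'\Phi^{-1}d\sigma\le\beta^{-1}\Phi(0)^{-\beta}m(s)\Phi(s)^\beta$. Hence the quotient in (iv) is $O(\Phi^{-\kappa})$.
\hfill\qed

\begin{Lemma}\label{Lcomp}
Let $f$ satisfy \eqref{f}, and let $u$ be a weak supersolution in $B\times(0,T)$. Let $v\in C(\overline B\times[0,T))\cap C^{2,1}(B\times(0,T))$ be bounded and nonnegative, and assume that $\partial_tv\le\Delta v+f(v)$, that $v=0$ on $\partial B$, and that $v(\cdot,0)\le u_0$. Then $v\le u$ almost everywhere.
\end{Lemma}

\noindent{\bf Proof.}
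Let $\eta>0$ and $T'<T$. For $t\le T'$, the function $z:=(v-u-\eta)_+$ is supported in a fixed compact subset of $B$. Let $C$ be the Lipschitz constant of $f$ on $[0,\sup v]$. Kato's inequality gives $\partial_tz-\Delta z\le C(z+\eta)$ in the sense of distributions. Since $\int_Bz(t)\,dx\to0$ as $t\to0$, we get $\int_Bz(t)\,dx\le\eta|B|e^{Ct}$ for almost all $t<T'$. Now let $\eta\to0$.
\hfill\qed

\medskip
The next lemma replaces a source of small rise by a larger one with small primitive.

\begin{Lemma}\label{Lmaj}
Let $f$ be continuous on $J=[a_0,a_1]$, and let $\omega(f;J)\le\varepsilon$ with $\varepsilon>0$. Let $U\supset J$ be an open interval. Then there is $h\in C_c^\infty(U)$ such that $h\ge f$ on $J$, $h(a_0)\ge0$, and
\[
0\le H(s):=\int_{-\infty}^sh(\sigma)\,d\sigma\le3\varepsilon\quad\text{for all }s\in\R .
\]
\end{Lemma}

\noindent{\bf Proof.}
Extend $f$ to a function in $C_c(U)$ with $\int_{\R\setminus J}|f|\le\varepsilon$. Then $\omega(f;\R)\le2\varepsilon$. Let $G_0(s):=\int_{-\infty}^sf$ and $H_0(s):=G_0(s)-\min_{\sigma\le s}G_0(\sigma)$. Then $0\le H_0\le2\varepsilon$, the function $H_0$ is Lipschitz, $H_0'\ge f$, and $|H_0'|\le|f|$ almost everywhere. Choose $0\le h_1\in C_c^\infty(U)$ which is positive on $J$ and satisfies $h_1(a_0)\ge\sup|f|$ and $\int h_1\le\varepsilon$. If $\phi\ge0$ is a mollifier with sufficiently small support, then $h:=H_0'*\phi+h_1$ has the required properties.
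\hfill\qed

\medskip
We now prove an approximate maximum principle.

\begin{Lemma}\label{Lmax}
There is $C=C(N)$ with the following property. Let $f$ be continuous on $[0,M]$ with $\omega(f;[0,M])\le\varepsilon$. Let $u\in C(\overline{B_R}\times[0,\tau])\cap C^{2,1}(B_R\times(0,\tau])$ satisfy $u\le M$, $u(\cdot,0)\le0$, and $\partial_tu\le\Delta u+f(u)$ wherever $u>0$. Then
\[
u(0,t)\le C\sqrt{\varepsilon\tau}+2M\exp\Big(-\frac{R}{C\sqrt\tau}\Big),\qquad0\le t\le\tau .
\]
\end{Lemma}

\noindent{\bf Proof.}
We may assume $\varepsilon,M>0$. We first show that there is $C_1=C_1(N)$ such that
\begin{equation}\label{half}
u(0,t)\le\frac M2+C_1\sqrt{\varepsilon\tau}\qquad\text{if }R=C_1\sqrt\tau .
\end{equation}
Put $M':=9M/8$, and take $h$ from Lemma \ref{Lmaj} with $J=[0,M]$ and $U=(-1,M')$. Let $w$ solve
\[
\partial_tw=\Delta w+h(w)\ \text{ in }B_R\times(0,\tau],\qquad w=M'\ \text{ on }\partial B_R,\qquad w(x,0)=M'|x|^2/R^2 .
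\]
Since $h(0)\ge0=h(M')$, we have $0\le w\le M'$. Hence $w$ is radial with $\partial_rw\ge0$ on the boundary, and so $\partial_rw\ge0$ everywhere by the maximum principle. The comparison principle gives $u\le w$. The energy identity for $\int(\frac12|\nabla w|^2-H(w))\,dx$ yields
\[
\int_0^\tau\!\!\int_{B_R}|\partial_tw|^2\,dx\,dt\le\Big(\frac{2M'^2}{R^2}+3\varepsilon\Big)|B_R| .
\]
Therefore
\[
w(0,t)\le\frac1{|B_{R/2}|}\int_{B_{R/2}}w(x,t)\,dx\le\frac{M'}4+2^{N/2}\Big(\frac{2M'^2}{C_1^2}+3\varepsilon\tau\Big)^{1/2},
\]
and \eqref{half} follows if $C_1$ is large.

For general $R$, let $M_j$ be the maximum of $u_+$ over $\{|x|\le R-jC_1\sqrt\tau,\ 0\le t\le\tau\}$. By \eqref{half} and translation, $M_{j+1}\le M_j/2+C_1\sqrt{\varepsilon\tau}$. Thus $M_j\le2^{-j}M+2C_1\sqrt{\varepsilon\tau}$ for all integers $0\le j\le R/(C_1\sqrt\tau)$, which proves the lemma.
\hfill\qed

\medskip
The following proposition is the key to all existence results. It says that $u$ cannot touch a strict supersolution of the linear heat equation if the rise of $f$ is small.

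\begin{Proposition}\label{touch}
There is $\delta_0=\delta_0(N)>0$ with the following property. Let $0<\delta\le\delta_0$, $Q:=\overline{B_1}\times[-1,0]$ and $u,V\in C^{2,1}(Q)$. Let $f$ be continuous on an interval $J\supset u(Q)$ with $\omega(f;J)\le\delta^{32}$. Assume that, in $Q$,
\[
\partial_tu\le\Delta u+f(u),\quad\partial_tV\ge\Delta V+\delta,\quad|\nabla V|\le1,\quad|V-V(0,0)|\le1,\quad u\le V .
\]
Then $u(0,0)\le V(0,0)-\delta^2$.
\end{Proposition}

\noindent{\bf Proof.}
Here $C$ depends only on $N$, and $\delta$ is small. After adding a constant to $u$ and $V$ and translating $f$, we have $V(0,0)=2$ and $1\le V\le3$. Suppose that $u(0,0)>2-\delta^2$. By Lemma \ref{Lmaj} applied on $u(Q)$, we have $\partial_tu\le\Delta u+h(u)$, where $h=H'$ is smooth and $0\le H\le3\delta^{32}$.

\medskip\noindent
\underline{\bf Step 1. The corrector.}
Consider the Legendre conjugate functions
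\[
\varphi(d):=\frac{d^4}{4\delta^6},\qquad\varphi^*(\xi):=\frac34\delta^2\xi^{4/3}.
\]
For $0\le a\le4$, $\xi\ge\delta^9$ and $d\ge0$ define
\[
w(a,\xi):=\sqrt{\xi^2-2H(a)},\qquad I(a,\xi):=\int_0^a\frac{\xi\,d\sigma}{w(\sigma,\xi)},\qquad
\Psi(a,d):=\min_{\xi\ge\delta^9}\big\{I(a,\xi)+\varphi^*(\xi)-\xi d\big\}.
\]
We have $w\ge\xi/2$ and $a\le I\le a+C\delta^{14}$. Moreover $I_\xi\le0$ and $I_{\xi\xi}\ge0$, because $(1-2H/\xi^2)^{-1/2}$ is a power series in $\xi^{-2}$ with nonnegative coefficients. Note that $\varphi'(\delta^5)=\delta^9$ and $\varphi(\delta^5)+\varphi^*(\delta^9)=\delta^{14}$. Young's inequality and the choice $\xi=\max\{\delta^9,\varphi'(d)\}$ give
\begin{equation}\label{Psi}
a-\varphi(d)\le\Psi(a,d)\le a-\varphi(d)+C\delta^{14}.
\end{equation}

Let $d>\delta^5$. The function minimized in the definition of $\Psi$ is strictly convex in $\xi$, and its derivative at $\xi=\delta^9$ is $I_\xi+\delta^5-d<0$. Hence the minimizer $\xi=\xi(a,d)$ is larger than $\delta^9$, and it is smooth by the implicit function theorem. We have $I_a=\xi/w$, $I_{aa}=\xi h/w^3$ and $I_{a\xi}=-2H/w^3$. Therefore, at the minimizer,
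\begin{equation}\label{der}
\Psi_d=-\xi,\qquad\Psi_a=\frac\xi w,\qquad
\Psi_{aa}=\frac{\xi h(a)}{w^3}-\frac{4H(a)^2}{w^6\big(I_{\xi\xi}+(\varphi^*)''(\xi)\big)} .
\end{equation}

\noindent
\underline{\bf Step 2. Doubling the variables.}
Put $\widetilde V(y,t):=V(y,t)+\frac{\delta}{8N}|y|^2-\frac\delta4t$, so that $\partial_t\widetilde V\ge\Delta\widetilde V+\delta/2$. Let $(\bar x,\bar y,\bar t)$ be a maximum point of
\[
\mathcal Z(x,y,t):=\Psi\big(u_+(x,t),|x-y|\big)-\widetilde V(y,t)\qquad\text{on }\overline{B_1}\times\overline{B_1}\times[-1,0].
\]
Write $a:=u_+(\bar x,\bar t)\le3$ and $d:=|\bar x-\bar y|$. Since $\mathcal Z(0,0,0)>-\delta^2$, it follows from \eqref{Psi} that
\[
a-\varphi(d)-\widetilde V(\bar y,\bar t)\ge-2\delta^2 .
\]
In particular $a>0$. We also have $a\le V(\bar x,\bar t)\le V(\bar y,\bar t)+d$ and $d\le\varphi(d)/2+\delta^2$. Hence
\[
\frac12\varphi(d)+\frac\delta{8N}|\bar y|^2+\frac\delta4|\bar t|\le3\delta^2 ,
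\]
and so $\bar x,\bar y\in B_{1/2}$ and $\bar t>-1/2$. We obtain a contradiction in each of two cases.

\medskip\noindent
\underline{\bf Case $d>\delta^5$.}
The condition $\nabla_x\mathcal Z=0$ and \eqref{der} give $|\nabla u(\bar x,\bar t)|=|\Psi_d|/\Psi_a=w$. The function $(z,t)\mapsto\mathcal Z(\bar x+z,\bar y+z,t)$ has a maximum at $(0,\bar t)$, and the distance $d$ does not depend on $z$. Applying $\partial_t-\Delta_z$, we get
\[
\frac\delta2\le\Psi_a(\partial_tu-\Delta u)-\Psi_{aa}|\nabla u|^2\le\frac{\xi h(a)}w-\Psi_{aa}w^2 .
\]
By \eqref{der} the two terms containing $h(a)$ cancel. Thus
\[
\frac\delta2\le\frac{4H(a)^2}{w^4(\varphi^*)''(\xi)}\le\frac{C\delta^{64}}{\delta^2\xi^{10/3}}\le C\delta^{32},
\]
which is false for small $\delta$.

\medskip\noindent
\underline{\bf Case $d\le\delta^5$.}
Put $R:=\delta^5$, $\tau:=\delta^{12}$ and $t_1:=\bar t-\tau$. Let $x_1$ be a maximum point of $u_+(\cdot,t_1)$ in $\overline{B_R(\bar x)}$, and let $y_1$ be a minimum point of $\widetilde V(\cdot,t_1)$ in $\overline{B_R(\bar y)}$. We apply Lemma \ref{Lmax}, with $M=3$, to two functions. The first is $u-u_+(x_1,t_1)$, whose source is a translate of $h$. The second is $\widetilde V(y_1,t_1)+\frac\delta2(t-t_1)-\widetilde V$, whose source is zero. Since $R/\sqrt\tau=1/\delta$, we obtain
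\[
a\le u_+(x_1,t_1)+C\delta^{22},\qquad
\widetilde V(\bar y,\bar t)\ge\widetilde V(y_1,t_1)+\frac12\delta^{13}-C\delta^{22}.
\]
Furthermore $\varphi(|x_1-y_1|)\le\varphi(3R)\le C\delta^{14}$. By \eqref{Psi},
\[
\mathcal Z(x_1,y_1,t_1)\ge\mathcal Z(\bar x,\bar y,\bar t)+\frac12\delta^{13}-C\delta^{14}.
\]
This contradicts the maximality of $(\bar x,\bar y,\bar t)$, and the proof is complete.
\hfill\qed

\medskip
We shall apply Proposition \ref{touch} in a cylinder $\overline{B_r(x_0)}\times[t_0-r^2,t_0]$ to the functions
\begin{equation}\label{resc}
M^{-1}u(x_0+rx,t_0+r^2t),\qquad M^{-1}V(x_0+rx,t_0+r^2t).
\end{equation}
This change of variables multiplies the rise of the source by $r^2/M^2$.

\section{Existence of a solution for problem \eqref{P}}\label{S3}

Recall that a bounded datum has a unique maximal bounded solution. It satisfies the Duhamel formula and the comparison principle, and it can be continued as long as it stays bounded; see \cite{QS}. Under \eqref{f} it is nonnegative if the datum is.

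We use the following continuity argument twice. Let $u,V\in C((0,T);L^\infty(\R^N))$ and $u\le V$ for small $t$. Suppose that, for each $t_0<T$,
\begin{equation}\label{cont}
u\le V\ \text{ in }\R^N\times(0,t_0]\quad\Longrightarrow\quad\inf_{\R^N}(V-u)(\cdot,t_0)>0 .
\end{equation}
Then $u\le V$ in $\R^N\times(0,T)$.

\medskip\noindent{\bf Proof of Theorem \ref{T4}.}
We may assume $M=1$ and $\omega:=\osc_JG>0$. Put
\[
V:=e^{t\Delta}u_0+64C_1(\omega t)^{1/32},
\]
where $C_1=C_1(N)$ is large. We show that $u\le V$. This is trivial when $64C_1(\omega t)^{1/32}\ge1$, so we consider only earlier times. It holds for small $t$, since $u\le e^{t\Delta}u_0+t\sup_J|f|$.

Let $u\le V$ up to time $t_0$. Take $x_0\in\R^N$, and use \eqref{resc} with $r=\sqrt{t_0/2}$ and $M=C_1$. In the cylinder we have
\[
r|\nabla V|\le C(N),\qquad|V-V(x_0,t_0)|\le2,\qquad r^2(\partial_tV-\Delta V)\ge C_1(\omega t_0)^{1/32}.
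\]
Hence Proposition \ref{touch} applies with $\delta=(\omega t_0)^{1/32}\le1/(64C_1)$, and \eqref{cont} follows. The lower bound is obtained by considering $-u$.
\hfill\qed

\medskip
For unbounded data we first give a general sufficient condition.

\begin{Proposition}\label{barrier}
Let $\Phi$ be a gauge and assume \eqref{f} and \eqref{rise}. Let $\nu>0$, $\nu\ge\mu$, $0<\theta\le\min\{1/2,1/(50N\nu)\}$ and $c_*,C_*>0$. There is $\zeta_*\in(0,1)$, depending only on these numbers and on $N,\beta,\mu,K$, with the following property. Let $\Phi(u_0)^\nu\in L^1_{ul}$, let $Z$ be smooth in $\R^N\times(0,T)$, and put $\zeta:=t^{N\nu/2}Z$. Assume that
\begin{equation}\label{Z1}
\zeta\le\zeta_*,\qquad\sqrt t\,|\nabla\zeta|+t|\partial_t\zeta|\le C_*\zeta^{1-\theta},\qquad t(\partial_tZ-\Delta Z)\ge c_*\zeta^\theta Z ,
\end{equation}
and that, for some $c'>0$ and $\gamma\in(0,1)$,
\begin{equation}\label{Z2}
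Z\ge e^{t\Delta}[\Phi(u_0)^\nu]+c't^\gamma,\qquad Z(t)\to\Phi(u_0)^\nu\ \text{ in }L^1_{loc}\text{ as }t\to0 .
\end{equation}
Then problem \eqref{P} has a classical solution in $\R^N\times(0,T)$ with $\Phi(u)^\nu\le Z$.
\end{Proposition}

\noindent{\bf Proof.}
Define $V$ by $\Phi(V)^\nu=Z$. This is possible since $Z>\Phi(0)^\nu$. The inverse of $\Phi^\nu$ is concave by Lemma \ref{Lgauge}~(ii), so
\begin{equation}\label{V}
\nabla V=\frac{m(V)}{\nu Z}\nabla Z,\qquad\partial_tV-\Delta V\ge\frac{m(V)}{\nu Z}(\partial_tZ-\Delta Z).
\end{equation}
Let $u_n$ be the bounded solution with datum $\min\{u_0,n\}$. We claim that $u_n\le V$ as long as $u_n$ exists and $t<T$.

For small $t$ we have $u_n\le e^{t\Delta}\min\{u_0,n\}+C_nt$. By Jensen's inequality and \eqref{Z2},
\[
\Phi(u_n)^\nu\le e^{t\Delta}[\Phi(u_0)^\nu]+C_n't\le Z\qquad\text{for small }t .
\]
It remains to verify \eqref{cont}. Let $u_n\le V$ up to time $t_0$, and let $x_0\in\R^N$. We write $\zeta_0$ and $V_0$ for the values at $(x_0,t_0)$, and $m_0:=m(V_0)$. The constants $c_i$, $C_i$, $c$, $C$ below do not depend on $n$, $x_0$, $t_0$ or $\zeta_*$. Put
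\[
r:=c_0\sqrt{t_0}\,\zeta_0^\theta,\qquad Q_r:=\overline{B_r(x_0)}\times[t_0-r^2,t_0].
\]
By \eqref{Z1} we have $\sqrt t\,|\nabla(\zeta^\theta)|+t|\partial_t(\zeta^\theta)|\le C_*$. If $c_0$ is small, it follows that $t\asymp t_0$ and $\zeta\asymp\zeta_0$ in $Q_r$. Hence $\Phi(V)\asymp\Phi(V_0)$ in $Q_r$. Lemma \ref{Lgauge}~(i) then gives $m(V)\asymp m_0$ and $g(V)\asymp g(V_0)$ in $Q_r$. Using $ds=m\,d\log\Phi$, \eqref{Z1} and \eqref{V}, we obtain in $Q_r$
\[
|V-V_0|+r|\nabla V|\le C_1m_0,\qquad r^2(\partial_tV-\Delta V)\ge c\,m_0\zeta_0^{3\theta}.
\]
We use \eqref{resc} with $M=C_1m_0$. The rescaled $V$ satisfies the hypotheses of Proposition \ref{touch} with $\delta=c_1\zeta_0^{3\theta}$. In $Q_r$ the values of $u_n$ lie in $[0,\max_{Q_r}V]$. By \eqref{rise} and \eqref{g}, the rise of the rescaled source on the corresponding interval is at most
\[
\frac{r^2}{M^2}Kg\Big(\max_{Q_r}V\Big)\le Ct_0\Phi(V_0)^{2/N}=C\zeta_0^{2/(N\nu)}\le C\zeta_0^{100\theta}.
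\]
If $\zeta_*$ is small, this is at most $\delta^{32}=c_1^{32}\zeta_0^{96\theta}$, and $\delta\le\delta_0$. Therefore
\[
V_0-u_n(x_0,t_0)\ge c\,m_0\zeta_0^{6\theta}.
\]
The right-hand side has a positive lower bound independent of $x_0$, because $V(\cdot,t_0)$ is bounded and $\zeta_0\ge t_0^{N\nu/2}\Phi(0)^\nu$. This proves the claim.

Since $V$ is bounded for $t$ away from $0$, each $u_n$ exists on $(0,T)$. By comparison and interior parabolic estimates, $u_n$ increases to a function $u\le V$ which solves the equation classically for $0<t<T$. As $(\Phi^\nu)'\ge(\Phi^\nu)'(0)>0$, we have $u_0\in L^1_{loc}$ and
\[
u_n(t)-u_0\le u(t)-u_0\le\frac{\big(Z(t)-\Phi(u_0)^\nu\big)_+}{(\Phi^\nu)'(0)} .
\]
Letting $t\to0$ and then $n\to\infty$, we conclude that $u(t)\to u_0$ in $L^1_{loc}$.
\hfill\qed

\medskip\noindent{\bf Proof of Theorem \ref{T1}.}
We use two linear estimates. The first is the standard bound
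\begin{equation}\label{lin1}
\|e^{t\Delta}\phi\|_{L^\infty}\le Ct^{-N/2}\sup_y\int_{B_{\sqrt t}(y)}|\phi|\,dx .
\end{equation}
For the second, the derivatives of the heat kernel and H\"older's inequality show that, for bounded $\phi\ge0$ and $0<\theta<1$,
\[
\sqrt t\,|\nabla e^{t\Delta}\phi|+t|\partial_te^{t\Delta}\phi|
\le Ct^{-N/2}\!\int\Big(1+\frac{|x-y|^2}t\Big)e^{-\frac{|x-y|^2}{4t}}\phi(y)\,dy
\le C(e^{t\Delta}\phi)^{1-\theta}\|\phi\|_{L^\infty}^\theta .
\]
We apply this on the time interval $(t/2,t)$. It follows that, for $b>0$ and $0\le\phi\in L^1_{ul}$,
\begin{equation}\label{lin2}
w:=t^be^{t\Delta}\phi\le1\ \text{ for }t<T\quad\Longrightarrow\quad\sqrt t\,|\nabla w|+t|\partial_tw|\le Cw^{1-\theta}\ \text{ for }t<T ,
\end{equation}
where $C=C(N,b,\theta)$. Let $0<\theta\le\min\{1/2,1/(50N\alpha)\}$, and put
\[
W:=e^{t\Delta}[\Phi(u_0)^\alpha],\qquad w:=t^{N\alpha/2}W .
\]

\noindent\underline{\bf Subcritical case.}
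Take $\nu:=\alpha$, $\gamma:=\theta N(\alpha-1)/2\in(0,1)$ and $Z:=(1+(t/T)^\gamma)W$. By \eqref{lin1} and \eqref{small} with $\rho=\sqrt T$, we have $\zeta\le2w\le C\epsilon(t/T)^{\gamma/\theta}$. Hence, for small $\epsilon$,
\[
t(\partial_tZ-\Delta Z)=\gamma(t/T)^\gamma W\ge\frac\gamma2\zeta^\theta Z .
\]
Together with \eqref{lin2} this gives \eqref{Z1}. Condition \eqref{Z2} holds since $W\ge\Phi(0)^\alpha$. Proposition \ref{barrier} now gives a solution, and \eqref{bound} follows from $Z\le2W$.

\medskip\noindent\underline{\bf Critical case.}
Decrease $\theta$ so that $\nu:=\alpha/(1+\theta)\ge\mu$. Put $\gamma:=N\nu\theta/2\in(0,1)$ and
\[
Z:=e^{t\Delta}[\Phi(u_0)^\nu]+t^\gamma W .
\]
Then \eqref{Z2} holds, and $\zeta=w_1+w$ with $w_1:=t^{N\nu/2}e^{t\Delta}[\Phi(u_0)^\nu]$. By \eqref{lin1} and \eqref{small} we have $w\le C\epsilon\le1$. Jensen's inequality gives $w_1\le w^{1/(1+\theta)}$. Hence $\zeta\le2w^{1/(1+\theta)}$, and so
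\begin{equation}\label{zw}
\zeta^{1+\theta}\le4w\le C\epsilon .
\end{equation}
Consequently
\[
t(\partial_tZ-\Delta Z)=\gamma\frac w\zeta Z\ge\frac\gamma4\zeta^\theta Z .
\]
Applying \eqref{lin2} to $w$ and $w_1$, we obtain \eqref{Z1} for small $\epsilon$. Proposition \ref{barrier} gives a solution, and \eqref{zw} yields $\Phi(u)^\alpha\le Z^{1+\theta}\le4W$.
\hfill\qed

\section{Nonexistence of solutions for problem \eqref{P}}\label{S4}

In this section $\Phi$ is a gauge and $f$ satisfies \eqref{f}. Given $K\ge1$, we call $s>0$ a \emph{$K$-record} if $G(s)>0$ and
\begin{equation}\label{record}
-K\le\frac{G(\sigma)\Phi(\sigma)^{-\kappa}}{G(s)\Phi(s)^{-\kappa}}\le1\qquad\text{for }0\le\sigma\le s .
\end{equation}
For such a level we put
\[
\ell:=\frac{m(s)}{\sqrt{G(s)}},\qquad d:=\frac{s+m(s)}{\sqrt{G(s)}} .
\]
The next proposition shows that a small plateau at a record level spreads.

\begin{Proposition}\label{ignite}
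There are constants $C_*>\Lambda>1$, depending only on $N$, $\beta$ and $K$, with the following property. Let $s$ be a $K$-record, let $\rho\ge C_*d$, and assume that
\begin{equation}\label{v0}
u_0(x)\ge v_0(x):=\Big(s-m(s)\Big(\frac{|x|}{\Lambda\ell}-1\Big)_+\Big)_+\qquad\text{in }B_\rho .
\end{equation}
Then every weak supersolution in $B_\rho\times(0,T)$ satisfies $u\ge s$ almost everywhere in $B_{\rho/2}\times(C_*\rho d,T)$.
\end{Proposition}

\noindent{\bf Proof.}
By \eqref{record} we have $f(s)\ge\kappa G(s)/m(s)>0$. Hence there are $s'>s$ and a Lipschitz function $\tilde f\le f$ on $[0,s']$ with $\tilde f=f$ on $[0,s]$ and $\tilde f(s')=0$. Note that $v_0$ is supported in $\overline{B_{\Lambda d}}\subset B_\rho$. Let $v$ solve $\partial_tv=\Delta v+\tilde f(v)$ in $B_\rho\times(0,\infty)$ with zero boundary values and datum $v_0$. Then $0\le v\le s'$, and $v\le u$ by Lemma \ref{Lcomp}. It suffices to prove the assertion for $v$.

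We measure the depth below the level $s$. Put
\[
y(z,\tau):=\frac{s-v(\ell z,\ell^2\tau)}{m(s)},\qquad S:=\frac s{m(s)},\qquad\Gamma(\eta):=\frac{G(s-m(s)\eta)}{G(s)}\quad(0\le\eta\le S).
\]
In the ball $B_{\rho/\ell}$ we have $y\le S$, $y(z,0)\le(|z|/\Lambda-1)_+$, and
\[
\partial_\tau y=\Delta y+\Gamma'(y)\quad\text{wherever }y\ge0 .
\]
Moreover $\Gamma(0)=1$ and $\Gamma'(0)<0$. By \eqref{record} and Lemma \ref{Lgauge}~(iii),
\begin{equation}\label{Gamma}
-K\pi(\eta)\le\Gamma(\eta)\le\pi(\eta),\qquad\text{where }\pi(\eta):=(1+\beta\eta)^{-\kappa/\beta}.
\end{equation}
Fix $c_1>0$ such that $1-\pi(\eta)\ge2c_1\min\{\eta,1\}$ for all $\eta\ge0$. All constants below depend only on $N$, $\beta$ and $K$.

\medskip\noindent
\underline{\bf Step 1. A front of depth $D$.}
Let $D\ge1$ and $D':=\min\{D,S\}$. For $0\le\eta\le D'$, the function $E(\eta):=1-c_1\eta/D-\Gamma(\eta)$ satisfies
\[
c_1\min\{\eta,1\}\le E(\eta)\le1+K .
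\]
Define $\Theta$ by $\int_0^{\Theta(r)}(2E)^{-1/2}d\eta=r$ for $r\ge0$, and put $\Theta(r)=0$ for $r\le0$. Then $\Theta$ is of class $C^{1,1}$ and reaches the value $D'$ at some $r_D\le C_1D$. On $(0,r_D)$ we have
\[
0\le\Theta'\le\sqrt{2(1+K)},\qquad\Theta''=-\frac{c_1}D-\Gamma'(\Theta).
\]
Choose $c_2>0$ and $R_0\ge1$ with $(c_2+(N-1)/R_0)\sqrt{2(1+K)}\le c_1$. Let $R(\tau)$ be a Lipschitz function with $R\ge R_0D$ and $0\le R'\le c_2/D$. For $R<|z|<R+r_D$, the function $\bar y:=\Theta(|z|-R(\tau))$ satisfies
\[
\partial_\tau\bar y-\Delta\bar y-\Gamma'(\bar y)=\frac{c_1}D-\Big(R'+\frac{N-1}{|z|}\Big)\Theta'\ge0 .
\]
For $|z|<R$ the left-hand side equals $-\Gamma'(0)>0$. We apply the comparison principle in the region $|z|<R(\tau)+r_D$, on whose lateral boundary $\bar y=D'$. This gives the following statement, on any time interval $[\tau',\tau'']$ during which $R+C_1D\le\rho/\ell$.
\begin{equation}\label{front}
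\begin{split}
&\text{If }y(z,\tau')\le0\text{ for }|z|\le R(\tau')+C_1D,\text{ and }y(z,\tau)\le D\text{ for }|z|\le R(\tau)+C_1D,\\
&\text{then }y(z,\tau)\le0\text{ for }|z|\le R(\tau).
\end{split}
\end{equation}

\noindent
\underline{\bf Step 2. The background ahead of the front.}
Put $T_*:=2(R_0+2C_1)/c_2$. We shall choose $L_0\ge3(R_0+C_1)$, then $D_0\ge1$, and then $\Lambda$. Let $D_j:=2^jD_0$, and let $n\ge0$ be the first index with $D_n\ge S$. Then $D_n\le2D_0(1+S)=2D_0d/\ell$. We require $C_*\ge4L_0D_0$, so that $L_0D_n\le\rho/(2\ell)$. We claim that
\begin{equation}\label{back}
y\le D_j\quad\text{in }\overline{B_{L_0D_j}}\times[0,T_*D_j^2],\qquad0\le j\le n .
\end{equation}
This is clear for $j=n$. Assume it for $j+1$, and write $D=D_j<S$. If $\Lambda\ge8L_0$, then $y(\cdot,0)\le D/4$ in $B_{2L_0D}$. By \eqref{Gamma}, the rise of $\Gamma'$ on $[D/4,S]$ is at most $(1+K)\pi(D_0/4)$. We apply Lemma \ref{Lmax} to $y-D/4$ in balls of radius $L_0D$ centered in $\overline{B_{L_0D}}$, and obtain
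\[
y\le\frac D4+CD\sqrt{T_*(1+K)\pi(D_0/4)}+4D\exp\Big(-\frac{L_0}{C\sqrt{T_*}}\Big)\quad\text{in }\overline{B_{L_0D}}\times[0,T_*D^2].
\]
The right-hand side is at most $D$ if $L_0$ and $D_0$ are large. This proves \eqref{back}. We now fix $\Lambda:=8L_0D_0$.

\medskip\noindent
\underline{\bf Step 3. Spreading.}
Put $\tau_0:=0$ and $\tau_{j+1}:=\tau_j+T_*D_j^2/2$, so that $\tau_{j+1}\le T_*D_j^2$. We show by induction that
\begin{equation}\label{spread}
y(z,\tau_j)\le0\quad\text{for }|z|\le(R_0+C_1)D_j,\qquad0\le j\le n .
\end{equation}
For $j=0$ this follows from the choice of $\Lambda$. Let \eqref{spread} hold for some $j<n$, and take $R(\tau):=R_0D_j+c_2(\tau-\tau_j)/D_j$ on $[\tau_j,\tau_{j+1}]$. Then $R(\tau_{j+1})=(R_0+C_1)D_{j+1}$ and $R+C_1D_j\le L_0D_j$. Hence \eqref{back} and \eqref{front} give \eqref{spread} for $j+1$.

Finally, $y\le S\le D_n$ holds everywhere. We may therefore use \eqref{front} for all $\tau\ge\tau_n$, with $D=D_n$ and
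\[
R(\tau):=\min\Big\{R_0D_n+\frac{c_2(\tau-\tau_n)}{D_n},\ \frac\rho{2\ell}\Big\}.
\]
Thus $y\le0$ in $B_{\rho/(2\ell)}$ for $\tau\ge\tau_n+\rho D_n/(2c_2\ell)$. Since $d\le\rho$, this time is at most $C\rho d/\ell^2$. Enlarging $C_*$, we complete the proof.
\hfill\qed

\begin{Lemma}\label{Lrec}
Let $s_k\to\infty$ be $K$-records with $\inf_kG(s_k)/g(s_k)>0$. Then the conclusion of Theorem {\rm\ref{T2}} holds for the data described in {\rm(i)}. If $G(s_k)/g(s_k)\to\infty$, it also holds for a datum as described in {\rm(ii)}.
\end{Lemma}

\noindent{\bf Proof.}
Let $\ell_k$, $d_k$ and $v_{0,k}$ correspond to $s_k$. Then $d_k\to0$ by Lemma \ref{Lgauge}~(iv). Suppose that $u_0\ge v_{0,k}$ for infinitely many $k$. By Proposition \ref{ignite}, a weak supersolution in $B_\rho\times(0,T)$ would be infinite almost everywhere in $B_{\rho/2}\times(0,T)$. So none exists.

Put $e_k:=\Phi(s_k)\ell_k^N=(g(s_k)/G(s_k))^{N/2}$. Lemma \ref{Lgauge}~(iii) gives
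\[
\Phi(v_{0,k}(x))\le Ce_k\ell_k^{-N}\Big(1+\frac{|x|}{\ell_k}\Big)^{-1/\beta}\qquad\text{wherever }v_{0,k}(x)>0 .
\]
Since $1/\beta>N$, it follows that
\[
\Phi(v_{0,k}(x))\le Ce_k|x|^{-N}\ \text{ on }\{v_{0,k}>0\},\qquad\int_{\{v_{0,k}>0\}}\Phi(v_{0,k})\,dx\le Ce_k .
\]
The supports of $v_{0,k}$ shrink to the origin. Hence the first inequality proves (i) with $\lambda=C\sup_ke_k$. If $e_k\to0$, we pass to a subsequence with $\sum_ke_k<\infty$. By the second inequality, $u_0:=\sup_kv_{0,k}$ has the properties stated in (ii).
\hfill\qed

\medskip\noindent{\bf Proof of Theorem \ref{T2}.}
Choose $\sigma_k\to\infty$ such that $G(\sigma_k)/g(\sigma_k)\to L$ and $G(\sigma_k)\ge c_0g(\sigma_k)$ for some $c_0>0$. Let $s_k$ be a maximum point of $G\Phi^{-\kappa}$ in $[0,\sigma_k]$. By Lemma \ref{Lgauge}, the function $g\Phi^{-\kappa}$ increases to infinity. Hence $s_k\to\infty$ and
\[
\frac{G(s_k)}{g(s_k)}\ge\frac{G(\sigma_k)}{g(\sigma_k)}\ge c_0 .
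\]
For $\sigma\le s_k$, both $c_0g(\sigma)$ and $\max_{[0,\sigma]}G$ are at most $G(s_k)(\Phi(\sigma)/\Phi(s_k))^\kappa$. By \eqref{wells}, $s_k$ is a $K$-record with $K=1+K_0(1+1/c_0)$. The theorem now follows from Lemma \ref{Lrec}.
\hfill\qed

\medskip\noindent{\bf Proof of Theorem \ref{T3}.}
Suppose that the upper limit in (i) or (ii) is finite. The function $g$ is positive and increasing, so $|G|\le Cg$ in $[0,\infty)$; in case (i) we use \eqref{wells} here. Then \eqref{rise} holds for $f$ and for $-f$. Admissibility follows from Theorem \ref{T1} with $\alpha=1$.

If the upper limit in (i) is infinite, we apply Theorem \ref{T2}~(ii). If that in (ii) is infinite, we repeat the preceding proof with maximum points $s_k$ of $|G|\Phi^{-\kappa}$. Along a subsequence, $G(s_k)$ has a fixed sign. Then the $s_k$ are $1$-records for $f$ or for $-f$, and $|G(s_k)|/g(s_k)\to\infty$. Lemma \ref{Lrec} applies.

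The data so obtained belong to $X_\Phi$. For $\Phi=(1+s)^q$ they belong to $L^q(\R^N)$, which proves the last assertion.
\hfill\qed

\begin{Remark}\label{R5}\rm
An upper bound for $G$ alone does not imply solvability. Let $N=1$. By making the wells between the integers deep and steep, we can choose $f\in C^1$ with $f(0)=0$ such that, for all integers $j\ge1$,
\[
G(j)=1-2^{-j},\qquad f(j)>0,\qquad G<G(j)\ \text{in }[0,j),\qquad\int_{j-1}^j\frac{d\sigma}{\sqrt{G(j)-G(\sigma)}}\le2^{-j}.
\]
Let $v_j$ solve $v''+f(v)=0$ with $v(0)=j$ and $v'(0)=0$, up to its first zeros, and extend it by zero. Since $(v_j')^2=2(G(j)-G(v_j))$, we have $\{v_j>n\}\subset(-2^{-n},2^{-n})$ for all integers $n\ge0$. Hence $u_0:=\sup_jv_j$ belongs to $L^q(\R)$ for every $q<\infty$. By Lemma \ref{Lcomp}, a classical solution would satisfy $u(0,t)\ge j$ for all $j$. Thus none exists, although $G\le1$.
\end{Remark}

\section{Applications}\label{S5}

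\subsection{Case $f(u)=u^p\sin(u^k)$}

\noindent{\bf Proof of Theorem \ref{T5}.}
We have $G(s)=k^{-1}\int_0^{s^k}\eta^{(p+1)/k-1}\sin\eta\,d\eta$. If $p+1\le k$, then $G$ is bounded. Otherwise, integration by parts gives
\[
G(s)=-\frac1k\,s^{p+1-k}\big(\cos(s^k)+o(1)\big)\quad\text{as }s\to\infty .
\]
In both cases \eqref{wells} holds for every gauge. The inequality $p+1-k\le2+2q/N$ is equivalent to $q\ge q_c$. Hence (i) follows from Theorem \ref{T3}, and (ii) from Theorem \ref{T2}~(ii) with $\Phi=(1+s)^q$. For (iii) we take $\Phi=(1+s)^{q_c}$ and use Theorem \ref{T1}, Remark \ref{R1} and Theorem \ref{T2}~(i).
\hfill\qed

\subsection{Sources whose primitive has regular growth}

The next theorem shows that the structural hypotheses of \cite{FI} are needed only for a function which controls the primitive of $f$.

\begin{Theorem}\label{T6}
Let $f_0\in C^1([0,\infty))$ be positive in $(0,\infty)$. Put $F_0(s):=\int_s^\infty d\sigma/f_0$ and $G_0(s):=\int_0^sf_0\,d\sigma$. Assume that $F_0(s)<\infty$ for $s>0$ and that
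\[
A_0\le f_0'(s)F_0(s)\le A\quad\text{for large }s,\qquad\text{where }\tfrac12<A_0<1\le A .
\]
Let $f$ satisfy \eqref{f}, and assume that $|G|=O(G_0)$ as $s\to\infty$.
\begin{itemize}
\item[\rm(i)] {\rm(Subcritical case)} If $r>N/2$, $r\ge A-1$ and $F_0(u_0)^{-r}\in L^1_{ul}$, then problem \eqref{P} has a local in time classical solution.
\item[\rm(ii)] {\rm(Critical case)} The same holds if $N/2>A-1$ and $\sup_y\int_{B_\rho(y)}F_0(u_0)^{-N/2}dx\to0$ as $\rho\to0$.
\item[\rm(iii)] {\rm(Nonexistence)} Let $\limsup_{s\to\infty}G/G_0>0$. If $F_0(u_0(x))\le c|x|^2$ near the origin with $c$ sufficiently small, then there is no weak supersolution near the origin. In particular, for every $0<r<N/2$, some datum with $F_0(u_0)^{-r}\in L^1_{ul}$ has no solution.
\end{itemize}
\end{Theorem}

\noindent{\bf Proof.}
For $\Phi=F_0^{-N/2}$ we compute
\[
m=\frac2Nf_0F_0,\qquad m'=\frac2N(f_0'F_0-1),\qquad g=\frac4{N^2}f_0^2F_0,\qquad g'=\frac4{N^2}f_0(2f_0'F_0-1).
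\]
Thus $\Phi$ agrees for large $s$ with a gauge having $\beta=2(1-A_0)/N$ and $\mu=2(A-1)/N$. Moreover $g\asymp G_0$ for large $s$. Hence $|G|\le Cg$, and both \eqref{rise} and \eqref{wells} hold. We apply Theorem \ref{T1} with $\alpha=2r/N$ for (i) and with $\alpha=1$ for (ii), and Theorem \ref{T2}~(i) for (iii).
\hfill\qed

\medskip
For $f=f_0$ this recovers the thresholds of \cite{FI}, with the initial condition taken in $L^1_{loc}$, and without assuming that $f_0'F_0$ converges. For an oscillating example, let
\[
f(u)=e^{u^2}\sin\big(e^{\vartheta u^2}\big),\qquad0<\vartheta<1 .
\]
Integration by parts gives $G(s)=-(2\vartheta s)^{-1}e^{(1-\vartheta)s^2}\big(\cos(e^{\vartheta s^2})+o(1)\big)$. Hence Theorem \ref{T6} applies with $f_0(s)=e^{(1-\vartheta)s^2}$ and $A=1$. The threshold is the local integrability of $u_0^re^{r(1-\vartheta)u_0^2}$ with $r=N/2$. For $\vartheta=1$ the primitive is bounded, and every nonnegative datum in $L^q(\R^N)$, $q>1$, has a classical solution.

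\subsection{Global solutions for small data}

Since the constant $\epsilon$ in Theorem \ref{T1} depends on $f$ only through $K$, we also obtain a result of Fujita type.

\begin{Theorem}
Let $p>1+2/N$ and $q:=N(p-1)/2$. Let $f$ satisfy \eqref{f} and $\omega(f;[0,s])\le Ks^{p+1}$ for all $s>0$. There is $\epsilon_1=\epsilon_1(N,p,K)>0$ such that every $u_0\ge0$ with $\|u_0\|_{L^q}\le\epsilon_1$ has a global in time classical solution satisfying $u(t)^q\le4e^{t\Delta}[u_0^q]$.
\end{Theorem}

\noindent{\bf Proof.}
Theorem \ref{T1} with $\Phi=(1+s)^q$ and $\alpha=1$ gives $\epsilon_1$ and an existence time $T_0$, both depending only on $N$, $p$ and $K$. The scaling $u\mapsto\lambda^{2/(p-1)}u(\lambda x,\lambda^2t)$ preserves $\|u_0\|_{L^q}$, and the rescaled source satisfies the same hypothesis as $f$. The solution in Theorem \ref{T1} is the increasing limit of the solutions with truncated data, so its construction commutes with this scaling. It therefore exists on $(0,\lambda^2T_0)$ for every $\lambda>0$, and there
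\[
\big(\lambda^{-2/(p-1)}+u(t)\big)^q\le4e^{t\Delta}\big[(\lambda^{-2/(p-1)}+u_0)^q\big].
\]
Letting $\lambda\to\infty$ completes the proof.
\hfill\qed

\end{document}
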